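# The chaos energy bound: a quantum theorem and classical counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hashimoto, Murata, Tanahashi and Watanabe conjectured that the Lyapunov exponent $\lambda(E)\propto E^c$ of any polynomial Hamiltonian, classical or quantum, has $c\le1$ at high energy. We prove the quantum bound for every Hamiltonian $p^2/2+V$ with a nonnegative polynomial potential. The constant depends only on the degree of $V$, and the power $1$ is optimal. In classical mechanics the conjecture is false: with five degrees of freedom, typical orbits can have arbitrarily large $c$. For classical Hamiltonians $p^2/2+V$ we find the exact degree at which the bound fails. Every nonnegative quartic potential obeys the optimal bound $c\le1/4$, while from degree six on the largest possible $c$ grows exponentially with the number of degrees of freedom.

---

**Theorems.** — The *chaos energy bound* of Ref. [1] asserts that $\lambda(E)\le CE$ at large $E$ for every polynomial Hamiltonian. The exponent is read from the growth $e^{2\lambda t}$ of the out-of-time-order correlator (OTOC) of a conjugate pair $q,p$,

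$$
\mathcal C_\psi(t)=\big\|[q(t),p]\psi\big\|^2\quad\text{(quantum)},\qquad
\mathcal C_E(t)=\big\langle\{q(t),p\}^2\big\rangle_E\quad\text{(classical)}. \tag{1}
$$

Here $\psi$ is a normalized state and $\langle\cdot\rangle_E$ is the microcanonical average. Our first two theorems concern

$$
H=\tfrac12\sum_{j=1}^Np_j^2+V(q),\qquad V\ge0\text{ a polynomial of degree at most }d. \tag{2}
$$

We call a polynomial *confining* if it tends to $+\infty$ at infinity.

**Theorem 1 (quantum mechanics).** *There is a constant $K_d$, depending only on $d$, with the following property. For every Hamiltonian (2), every pair $q_j,p_j$ and every state with $E:=\|H\psi\|<\infty$, in particular every eigenstate of energy $E$,*

$$
\Big|\sqrt{\mathcal C_\psi(t)}-\sqrt{\mathcal C_\psi(s)}\Big|\le K_d\,E\,|t-s| . \tag{3}
$$

*Consequently*

$$
\frac1{2t}\log\frac{\mathcal C_\psi(t)}{\mathcal C_\psi(0)}\le \frac{K_dE}{\hbar}\qquad\text{for all }t>0. \tag{4}
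$$

*The right-hand side of (4) cannot be replaced by $o(E)$, even for a fixed confining potential with $N=2$.*

For classical systems put $\lambda(E)=\limsup_{t\to\infty}(2t)^{-1}\log\mathcal C_E(t)$. The largest Lyapunov exponent of a single orbit of the flow $\phi_t$ is $\lambda(z)=\limsup_{t\to\infty}t^{-1}\log\|D\phi_t(z)\|$. Let $c(N,d)$ be the supremum of $\limsup_{E\to\infty}\log\lambda(E)/\log E$ over all confining Hamiltonians (2).

**Theorem 2 (classical potentials).**

*(a) Let $d=4$, and let the quartic part of $V$ be at most $g|q|^4$ with $g>0$. Every orbit of energy $E>0$ satisfies*

$$
\lambda(z)\le C_N\,(gE)^{1/4}, \tag{5}
$$

*where $C_N$ depends only on $N$. For confining $V$ the same bound holds for $\lambda(E)$, and $c(N,4)=1/4$ for all $N\ge2$.*

*(b) For even $d\ge6$ and $N\ge4$,*

$$
\frac{d-4}{4}\Big(\frac d2\Big)^{N-4}\le c(N,d)\le\frac{d-2}{2}\,(d-1)^{N-1}. \tag{6}
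$$

*In particular $c(5,6)\ge3/2$. Moreover $c(2,4k+4)\ge k/2$ for every integer $k\ge1$.*

The lower bounds in Theorem 2 come from neighborhoods of unstable periodic orbits. Defining the exponent by typical orbits does not rescue the conjecture.

**Theorem 3 (typical classical orbits).** *For each integer $k\ge1$ there is a confining polynomial $H\ge0$ on the phase space $\mathbb R^{10}$ with the following property. For every $\delta>0$ there are $b_1,b_2>0$ such that, for all large $E$,*

$$
b_1E^{k+1/2}\le\lambda(z)\le b_2E^{k+1/2} \tag{7}
$$

*with microcanonical probability at least $1-\delta$. The partition function is finite, but the canonical average of $\|D\phi_t\|^2$ is infinite at every time $t>0$ and every temperature $T>0$.*

The proofs are in the supplemental material.

Theorem 1 also bounds exponents fitted on intermediate time windows. Suppose that $\sqrt{\mathcal C_\psi}$ grows as $e^{\lambda t}$ from $\theta\hbar$ to $R\theta\hbar$, with $R>1$. Then (3) gives

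$$
\lambda\le\frac{K_dE}{\theta\hbar}\,\frac{\log R}{R-1}. \tag{8}
$$

So if $\theta$ stays bounded below and the number of e-foldings diverges with $E$, then $\lambda=o(E)$.

The motivation given in [1] was the convergence of the thermal OTOC. For confining potentials, Theorem 1 proves this convergence in quantum mechanics at all $t$ and $T$. It also gives the *chaos temperature bound* of [1] at every finite $N$ (Sec. I). Theorem 3 shows that the motivation fails classically, since a well-defined canonical ensemble need not have finite mean-square Poisson brackets.

Earlier support for the conjecture consisted of examples and estimates. Reference [1] treats scale-invariant models and billiards. Hashimoto and Sugiura [2] relate the bound to causality through separatrix estimates for relativistic particles. Das [3] bounds classical exponents by the Hessian of the potential. That does not give (5), because the Hessian of a quartic potential can be unbounded on an energy surface.

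On the quantum side, the bound of Maldacena, Shenker and Stanford [4] concerns regularized thermal correlators and assumes a factorization of large-$N$ type. The idea that the uncertainty principle limits the Lyapunov exponent appears in [5–7], and speed limits for commutators appear in [7,8]. Theorem 1 needs no large-$N$, semiclassical or thermalization assumption.

**Examples of systems.** — Theorem 1 covers lattice scalar field theories with any stable polynomial interaction, with a constant independent of the lattice. Both Theorem 1 and the bound (5) cover Fermi–Pasta–Ulam chains with a stable quartic interaction, Yang–Mills mechanics, and bosonic Yang–Mills matrix models with their stable mass deformations. The law $\lambda\propto E^{1/4}$ is well known for homogeneous quartic potentials, where it follows from scaling [9]. The bound (5) holds whatever the lower-order terms are, even when they dominate along flat directions of the quartic part.

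An explicit counterexample of degree six, with $w\in\mathbb R^2$, is

$$
V=\tfrac12|w|^2+(x_1-|w|^2)^2+(x_2-x_1^3)^2+\tfrac12y^2+\tfrac14(x_2y^2-1)^2 . \tag{9}
$$

At energy $E$ it has a circular orbit with $x_2\simeq E^3$, sitting on top of the barrier at $y=0$. The microcanonical OTOC of $y,p_y$ then has $\lambda(E)\ge(\tfrac12-o(1))E^{3/2}$ (Sec. IV).

The form (2) cannot simply be dropped from Theorem 1. In Sec. II we give nonnegative polynomial quantum Hamiltonians whose eigenstate OTOCs grow at the rate $E^k$ for any prescribed number of e-foldings.

**Particle motion and billiards.** — The mechanism behind Theorem 3 is easiest to see with walls of bounded curvature, which [1] allows. Put a particle with momentum $p\in\mathbb R^2$ in a stadium. At unit speed almost every orbit has the same exponent $\Lambda>0$ [10]. Let $I$ be the energy of an isotropic harmonic oscillator with $k+1$ components, and take

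$$
H=I+\tfrac12(1+I)^k|p|^2 . \tag{10}
$$

Both $I$ and $|p|$ are conserved. The particle follows an ordinary billiard orbit at the speed $(1+I)^k|p|$, and the oscillator rotates uniformly. Hence, for almost every orbit,

$$
\lambda(z)=\Lambda\sqrt{2(1+I)^k(E-I)} .
$$

The oscillator contributes the volume element $I^k\,dI$. The integral of $\delta(E-H)$ over $p$ contributes $(1+I)^{-k}$. The microcanonical density of $I$ on $[0,E]$ is therefore proportional to $[I/(1+I)]^k$, and $I/E$ becomes uniformly distributed as $E\to\infty$. Thus, in distribution,

$$
\frac{\lambda(z)}{E^{(k+1)/2}}\longrightarrow\Lambda\sqrt{2U^k(1-U)},\qquad U\text{ uniform on }[0,1]. \tag{11}
$$

For $k=2$ the Hamiltonian has degree six and typical orbits have $c=3/2$. In Sec. V we remove the walls and keep $N=5$ for all $k$.

**Speculations.** — The model (10) suggests why the power $1$ is special in quantum mechanics. Confinement in the stadium forces $|p|\gtrsim\hbar$. Then $(1+I)^k\lesssim E/\hbar^2$, and the speed is at most of order $E/\hbar$. On this heuristic picture, the orbits that violate the bound use phase-space structure finer than $\hbar$, and quantization removes them.

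Several questions remain open. The systems of Theorem 3 have extra conserved quantities and are not of the form (2). We do not know whether typical orbits can have $c>1$ in an ergodic system, or in a system of the form (2). The optimality in Theorem 1 is shown with wave packets, not eigenstates. The estimate (3) gives no comparable bound on the growth rate of a parametrically small part of the OTOC, such as a $1/N$ correction. We make no claim about continuum field theories.

---

# Supplemental material

Section I proves the quantum bound, and Sec. II shows its optimality and its limits. Section III treats quartic potentials, and Sec. IV completes Theorem 2. Section V proves Theorem 3. The letters $C$ and $c_0$ denote positive constants that may change from line to line.

## I. Derivation of the quantum bound

Rescaling $q$ and $t$ by $\hbar$, we set $\hbar=1$. The operator $H=-\Delta/2+V$ is essentially self-adjoint on $C_c^\infty(\mathbb R^N)$ [11, Theorem X.28]. Until the last paragraph of this section, all constants depend only on $d$.

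**Lemma 1.** *For $\varphi\in C_c^\infty(\mathbb R^N)$ we have $\|V\varphi\|\le C\|H\varphi\|$.*

With a constant that depends on $N$, this is known [12]. Dimension-free estimates of related operators are known for restricted classes of potentials [13], and the Feynman–Kac approach to $VH^{-1}$ is used in [14]. To obtain a dimension-free constant for all nonnegative polynomials we use two published inequalities. Both hold in every dimension.

- *Carbery–Wright* [15, Theorem 8]. If $P\ge0$ is a nonzero polynomial of degree at most $d$ in Gaussian variables, then $\mathrm{Prob}(P\le\alpha)\le C(\alpha/\mathbb EP)^{1/d}$. Integrating against $e^{-\alpha}d\alpha$ gives $\mathbb Ee^{-P}\le C(\mathbb EP)^{-1/d}$.
- *Nelson* [16]. The Ornstein–Uhlenbeck operator with correlation $1/\sqrt3$ is a contraction from $L^2$ to $L^4$. For Brownian motion $B$ this reads $\|\mathbb E[f(B_{3s})\,|\,B_s]\|_4\le\|f(B_{3s})\|_2$.

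*Proof.* Fix $t>0$ and $x$ with $V(x)>0$. For $j=1,\dots,8d$ put

$$
b_j=6^{-j}t,\qquad a_j=b_j/2,\qquad X_j=\int_{a_j}^{b_j}V(x+B_s)\,ds,\qquad F_j=e^{-X_j}.
$$

The function $u(s)=\mathbb EV(x+B_s)$ is a polynomial of degree at most $d/2$. It is nonnegative for $s\ge0$, and $u(0)=V(x)$. Equivalence of norms on polynomials of bounded degree in one variable gives $\int_{b/2}^bu\ge c_0\,b\,u(0)$. Hence $\mathbb EX_j\ge c_0\,tV(x)$. Apply the Carbery–Wright inequality to the Riemann sums of $4X_j$ and pass to the limit. This yields

$$
\|F_j\|_4\le C\,(tV(x))^{-1/(4d)} .
$$

We next decouple the intervals, as in the checkerboard estimate of [17]. Let $G_j=\mathbb E[F_1\cdots F_j\,|\,B_{a_j}]$. By the Markov property,

$$
G_{j+1}=\mathbb E\big[F_{j+1}\,\mathbb E[G_j\,|\,B_{b_{j+1}}]\ \big|\ B_{a_{j+1}}\big].
$$

Since $a_j=3b_{j+1}$, the Hölder and Nelson inequalities give $\|G_{j+1}\|_2\le\|F_{j+1}\|_4\|G_j\|_2$. Therefore

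$$
\mathbb E\,e^{-\int_0^tV(x+B_s)ds}\le\mathbb E\prod_jF_j\le\prod_j\|F_j\|_4\le C\,(tV(x))^{-2}. \tag{12}
$$

The left-hand side is also at most $1$.

For $\epsilon>0$ the operator $G=(H+\epsilon)^{-1}$ has a nonnegative symmetric kernel. The Feynman–Kac formula and (12) give $V\cdot(G1)\le C$ pointwise. The same formula gives

$$
(GV)(x)\le\mathbb E\int_0^\infty V(x+B_t)\,e^{-\int_0^tV(x+B_s)ds}\,dt\le1 .
$$

By Cauchy–Schwarz, $|Gf|^2\le(G1)(G|f|^2)$. Thus

$$
\int V^2|Gf|^2\le C\int V\,G|f|^2=C\int(GV)|f|^2\le C\|f\|^2 .
$$

Take $f=(H+\epsilon)\varphi$ and let $\epsilon\to0$. ∎

**Lemma 2.** *Each $p_j$ maps $D(H)$ into $D(H^{1/2})$, and $\|H^{1/2}p_j\varphi\|\le C\|H\varphi\|$.*

*Proof.* Let $v\ge0$ be a nonzero polynomial of degree at most $d$ in one variable. We first show that

$$
\int v|f'|^2\le C\int\big(|f''|^2+v^2|f|^2\big),\qquad f\in C_c^\infty(\mathbb R). \tag{13}
$$

Divide $\mathbb R$ into consecutive intervals $J$ with $|J|^2\max_Jv=1$. They do not accumulate, because $v$ is locally bounded. It suffices to prove (13) on each interval. By scaling we may assume $J=[0,1]$ and $\max_Jv=1$.

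Write $f=\ell+r$, where $\ell$ is the first-order Taylor polynomial at $0$. In $L^2(J)$, both $\|r\|$ and $\|r'\|$ are at most $\|f''\|$. The admissible $v$ form a compact set, and $v\ell\ne0$ whenever $\ell\neq0$. Hence

$$
\|\ell'\|\le C\|v\ell\|\le C(\|vf\|+\|f''\|),
$$

which proves (13).

For $\varphi\in C_c^\infty$, apply (13) on each line parallel to the $j$th axis. Together with Plancherel's theorem this gives

$$
\|H^{1/2}p_j\varphi\|^2=\tfrac12\|\nabla\partial_j\varphi\|^2+\int V|\partial_j\varphi|^2\le C\big(\|\Delta\varphi\|^2+\|V\varphi\|^2\big).
$$

Since $\Delta\varphi=2(V-H)\varphi$, Lemma 1 bounds the right-hand side by $C\|H\varphi\|^2$. The estimate extends to $D(H)$ by closure. ∎

*Proof of (3) and (4).* On $D(H^{1/2})\cap D(q)$ we have $q(t)=q+\int_0^tp(s)\,ds$. This follows by integrating the Heisenberg equation for the bounded function $R\tanh(q/R)$ and letting $R\to\infty$. Hence, as a quadratic form,

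$$
[q(t),p]=i+\int_0^t[p(s),p]\,ds . \tag{14}
$$

By Lemma 2 the right-hand side is an operator on all of $D(H)$, and this is the meaning of the commutator in (1). Now $\|p\chi\|\le\sqrt2\|H^{1/2}\chi\|$ for every $\chi$, and $e^{isH}$ commutes with $H^{1/2}$. Lemma 2 therefore gives

$$
\|[p(s),p]\psi\|\le\sqrt2\,\|H^{1/2}p\psi\|+\sqrt2\,\|H^{1/2}p\,e^{-isH}\psi\|\le K_d\|H\psi\| .
$$

Inserting this in (14) proves (3). Since $\mathcal C_\psi(0)=1$ and $\log(1+x)\le x$, (4) follows. ∎

Finally, let $V$ be confining. By Lemma 4 below, $V$ grows at least as a positive power of $|q|$. The Golden–Thompson inequality then gives $Z(T)\le CT^a$ for some $a$ and all large $T$. Averaging (3) over eigenstates shows that the thermal OTOC $\mathcal C_T(t)$ is finite and that

$$
\lambda_{\rm th}:=\frac1t\log\mathcal C_T(t)\le2K_d\langle H^2\rangle_T^{1/2}\le2K_d\,T\sqrt{3Z(2T)/Z(T)}\,.
$$

The last step uses $x^2\le3e^{x/2}$ for $x\geq 0$. Because $Z$ grows polynomially, $Z(2T)/Z(T)$ stays bounded along some sequence $T\to\infty$. Any law $\lambda_{\rm th}\propto T^c$ therefore has $c\le1$.

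## II. Optimality and limits of the quantum bound

We keep $\hbar=1$. To complete Theorem 1, we show that an amplification by any prescribed factor can occur within a time $O(1/E)$. Take

$$
V=x^2+y^2+x^2W(xy),\qquad W(\eta)=\frac{(g\eta^2-1)^2}{4g},\qquad 0<g\le1 .
$$

Fix a normalized $\chi\in C_c^\infty(\mathbb R^2)$ and put $\psi_s=s^{1/2}\chi(x-s,sy)$. In the variables $\xi=x-s$, $\eta=sy$, $\tau=s^2t$, the generator of the evolution is

$$
s^{-2}H=\frac{p_\eta^2}2+\frac{p_\xi^2}{2s^2}+\frac{\eta^2}{s^4}+(1+\xi/s)^2\big[1+W\big((1+\xi/s)\eta\big)\big].
$$

As $s\to\infty$ it converges on $C_c^\infty$ to $h_g=p_\eta^2/2+1+W(\eta)$. In particular $E=\|H\psi_s\|\sim s^2\|h_g\chi\|$. As $g\to0$, the operator $h_g-1-1/(4g)$ converges on $C_c^\infty$ to the inverted oscillator $(p_\eta^2-\eta^2)/2$. The space $C_c^\infty$ is a core for all these operators. So in both limits the evolution operators $U_\tau$ converge strongly [11, Theorems VIII.21 and VIII.25].

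The expectation of the commutator is

$$
\langle\psi_s,[y(t),p_y]\psi_s\rangle=2i\,\mathrm{Im}\,\langle\eta U_\tau\chi,\,U_\tau p_\eta\chi\rangle . \tag{15}
$$

We have $\|\eta U_\tau\chi\|\le\|\eta\chi\|+\int_0^\tau\|p_\eta U_\sigma\chi\|\,d\sigma$. In the first limit, energy conservation bounds the integrand uniformly in $s$. In the second it gives $\|p_\eta U_\sigma\chi\|^2\le C+\|\eta U_\sigma\chi\|^2$ uniformly in $g$, and Gronwall's inequality applies. In both cases $\eta U_\tau\chi$ is bounded and hence converges weakly. So (15) passes to the limit.

For the inverted oscillator, (15) equals $i\cosh\tau$. Given any $\tau$, we can therefore fix $g$ so that

$$
\sqrt{\mathcal C_{\psi_s}(\tau/s^2)}\ge\tfrac12\cosh\tau\qquad\text{for all large }s .
$$

When $\cosh\tau>2$, the left-hand side of (4) at $t=\tau/s^2$ is at least $c_0E$. This completes Theorem 1. ∎

We now show that (4) fails for general polynomial Hamiltonians. Fix $\tau_*>0$ and $\delta>0$. There is a sum

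$$
f(\tau)=\sum_{j=1}^n\gamma_j\cos\omega_j\tau,\qquad\omega_j>0,\quad\sum_j\gamma_j=1,
$$

with $|f(\tau)-\cosh\tau|\le\delta$ on $[0,\tau_*]$. To obtain it, approximate $\cosh\tau$ by a polynomial in $\cos(\tau/\tau_*)$, shift the zero frequency slightly, and normalize.

Let $G=\sum_j\omega_j(P_j^2+Q_j^2-1)/2$. The variables $q=\sum_j\gamma_jQ_j$ and $p=\sum_jP_j$ form a conjugate pair and can be completed to linear canonical coordinates. Let $I$ be the total number operator of $2n+3$ further oscillators, and for $k\ge2$ take

$$
H=I+(1+I)^kG\ge0 .
$$

Every state with $G=0$ and $I=E\in\mathbb N$ is an eigenstate of energy $E$, and

$$
\mathcal C_\psi(t)=f\big((1+E)^kt\big)^2 .
$$

Up to the error $\delta$, this is growth at the rate $(1+E)^k$ throughout $0\le(1+E)^kt\le\tau_*$. There are of order $E^{2n+2}$ such states. The states with $G\neq0$ and energy at most $E+1$ number only $O(E^{n+(2n+3)/k})$, so the states with $G=0$ dominate a unit energy window. The growth here is a transient of an integrable system, and $\tau_*$ is fixed once $H$ is chosen.

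## III. The bound for quartic potentials

We prove (5). Measure lengths in units of $(E/g)^{1/4}$ and time in units of $(gE)^{-1/4}$, so that $E=g=1$. In this section constants depend only on $N$. The plan is to write the Hessian along an orbit as $M^2+B$, where $M$ may be large but $\dot M$ and $B$ are bounded.

Expand $V$ about a point $x_0$ with $V(x_0)\le1$:

$$
V(x_0+u)=V(x_0)+\ell\cdot u+\tfrac12u\cdot Au+\tfrac16\Theta(u,u,u)+V_4(u).
$$

Both $V(x_0+u)$ and $V(x_0-u)$ are nonnegative, so the even part dominates the odd part:

$$
\big|\ell\cdot u+\tfrac16\Theta(u,u,u)\big|\le1+\tfrac12u\cdot Au+|u|^4. \tag{16}
$$

Taking $|u|=1$ gives $A\ge-4$. Define $L=(A+5)^{1/2}\ge1$.

For a unit vector $e$ put $\omega=|Le|\ge1$. With $u=se$, (16) implies

$$
\big|\ell\cdot e+\tfrac16s^2\Theta(e,e,e)\big|\le s^{-1}+\tfrac12\omega^2s+s^3 .
$$

The right-hand side is at most $5\omega/2$ at $s=1/\omega$, and at most $19\omega^3/2$ at $s=2\omega$. Subtracting the two cases bounds $\Theta$, and the first case then bounds $\ell$:

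$$
|\Theta(u,u,u)|\le24\,|Lu|\,|u|^2,\qquad|\ell\cdot u|\le7\,|Lu| . \tag{17}
$$

Use an orthonormal eigenbasis of $L$, with eigenvalues $\omega_a$. Polarizing (17) on the span of three basis vectors gives $|\Theta_{abc}|\le C(\omega_a+\omega_b+\omega_c)$. The symmetric matrix

$$
(R_u)_{ab}=\sum_c\frac{\Theta_{abc}\,u_c}{\omega_a+\omega_b+\omega_c}
$$

thus satisfies

$$
\|R_u\|\le C|u|,\qquad\Theta(u,\cdot,\cdot)=LR_u+R_uL+R_{Lu}. \tag{18}
$$

Now let $x(t)=x_0+u(t)$ be an orbit of energy $1$ with $u(0)=0$. For $0\le t\le1$, both $|u|$ and $|\dot u|$ are at most $\sqrt2$. The condition $V(x_0+u)\le1$ and (17) give $\tfrac12|Lu|^2\le C+C|Lu|$. Hence $|Lu|\le C$. By (18),

$$
\nabla^2V(x(t))=M^2+B,\qquad M=L+R_u,\qquad B=R_{Lu}-R_u^2-5+\nabla^2V_4(u).
$$

Thus $\|B\|\le C$ and $\|\dot M\|=\|R_{\dot u}\|\le C$.

Let $\xi$ solve the variational equation $\ddot\xi=-\nabla^2V\,\xi$, and put $Q=|\dot\xi|^2+|M\xi|^2+|\xi|^2$. The terms containing $M^2$ cancel in $\dot Q$, which leaves

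$$
\dot Q=-2\dot\xi\cdot B\xi+2M\xi\cdot\dot M\xi+2\xi\cdot\dot\xi\le CQ .
$$

The form

$$
\mathcal N=|\dot\xi|^2+\xi\cdot\big(\nabla^2V(x(t))+5\big)\xi\ \ge\ |\dot\xi|^2+|\xi|^2
$$

does not refer to $x_0$. It differs from $Q$ by at most $C|\xi|^2$, so $Q$ and $\mathcal N$ are comparable. Hence $\mathcal N(t)\le C\mathcal N(0)$ for $0\le t\le1$.

Restarting at integer times gives $\mathcal N(t)\le C^{t+1}\mathcal N(0)$ for all $t\ge0$. Restoring units proves (5). If $V$ is confining, $\nabla^2V$ is bounded on each energy surface. The estimate is then uniform over initial conditions and also bounds $\lambda(E)$. ∎

## IV. Periodic orbits and general polynomial potentials

Xu, Scaffidi and Cao [18] observed that a saddle or an unstable periodic orbit forces exponential growth of the OTOC. We need the following microcanonical version of their estimate.

**Lemma 3.** *Let a compact regular energy surface of (2) contain a periodic orbit of period $\tau$. Suppose that along it the variational equation of one coordinate $y$ decouples as $\delta\ddot y=b(t)\,\delta y$, with $b\ge0$ and $b\not\equiv0$. Suppose that the remaining Floquet multipliers have modulus $1$. Then the $y$ equation has a multiplier $\mu=e^{\Lambda\tau}>1$, and the OTOC of $y,p_y$ satisfies*

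$$
\liminf_{t\to\infty}\frac1{2t}\log\mathcal C_E(t)\ge\frac\Lambda2 .
$$

*Proof.* The monodromy matrix of the $y$ equation has positive entries and determinant $1$. Its eigenvalues are therefore $\mu>1$ and $1/\mu$, and the left and right eigenvectors for $\mu$ are positive. So $\partial/\partial y$ has a nonzero unstable component, and the unstable solution has $\delta y>0$ at all times.

Let $f=\phi_\tau$, let $z_0$ lie on the orbit, and put $D=Df(z_0)$. The unstable eigenvector is tangent to the energy surface, because $dH\circ D=dH$. Fix a small $\epsilon>0$. On the energy surface near $z_0$ choose coordinates $(\alpha,\beta)\in\mathbb R\times\mathbb R^{2N-2}$ and a norm for $\beta$ in which $D=\mu\oplus D'$ with $\|D'\|\le1+\epsilon$. Use the norm $\max(|\alpha|,|\beta|)$, and choose $\delta$ so that $\|Df-D\|\le\epsilon$ in the box of radius $\delta$.

Let $S_m$ be the set of points whose first $m$ iterates stay in this box. Put $\delta_j=\delta(1+2\epsilon)^{j-m}$. Consider a graph $\beta(\alpha)$ of slope at most $1$ crossing the box of radius $\delta_j$. Its image under $f$ contains such a graph crossing the box of radius $\delta_{j+1}$, and lengths in $\alpha$ are stretched by at most $\mu+\epsilon$. Start from the segments $\beta=\text{const}$ in the box of radius $\delta_0$ and integrate over $\beta$. This gives

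$$
\mathrm{Prob}_E(S_m)\ge c_0\,(\mu+\epsilon)^{-m}(1+2\epsilon)^{-(2N-2)m},
$$

with $c_0$ independent of $m$.

Split the tangent space of the full phase space in the same way. Consider the cone in which the remaining components are at most $\sqrt\epsilon$ times the unstable one. For small $\delta$, $Df$ preserves this cone and multiplies the unstable component by at least $\mu-\epsilon$. The vector $\partial/\partial y$ enters the interior of the cone after a fixed number of steps of $D$. After shrinking $\delta$, it does the same along every orbit in $S_m$. Since the unstable solution has $\delta y>0$, we obtain, for small $\epsilon$ and $\delta$,

$$
|\{y(t),p_y\}|=\Big|\frac{\partial y(t)}{\partial y(0)}\Big|\ge c_0(\mu-\epsilon)^m
$$

on $S_m$, for all large $m$ and $m\tau\le t\le(m+1)\tau$. Square this and multiply by $\mathrm{Prob}_E(S_m)$. Then let $m\to\infty$ and $\epsilon\to0$. ∎

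A polynomial has finitely many critical values, so the lemma applies at all large $E$ in the following three families.

**Quartic potentials.** Take $V=(x^4+y^4-x^2y^2)/4$, with $N-2$ decoupled harmonic oscillators added. The orbit along the $x$ axis has $b=x^2/2$. Its multipliers in the $x$ plane equal $1$. Scaling gives $\Lambda=\Lambda_1E^{1/4}$ with $\Lambda_1>0$. Together with Sec. III, this proves $c(N,4)=1/4$.

**Two degrees of freedom.** Take

$$
V=\tfrac12x^2+\tfrac14\big[(1+x^2)^ky^2-1\big]^2 .
$$

The orbit $x=r\cos t$, $y=0$ has $E=r^2/2+1/4$ and $b=(1+x^2)^k$. Each period contains an interval of length $2\pi/3$ on which $b\ge(r/2)^{2k}$. The unstable solution is increasing at all times, so $\mu\ge\cosh[(2\pi/3)(r/2)^k]$. Hence $\Lambda\ge c_0E^{k/2}$ and $c(2,4k+4)\ge k/2$.

**Degree $d=2m\ge6$.** Put $n=N-3$ and $w\in\mathbb R^2$. We use a chain of squares of the kind familiar from Łojasiewicz inequalities [19]:

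$$
V=\tfrac12|w|^2+(x_1-|w|^2)^2+\sum_{j=1}^{n-1}(x_{j+1}-x_j^m)^2+\tfrac12y^2+\tfrac14(x_n^{m-2}y^2-1)^2 .
$$

This potential is confining and has degree $d$. It has the exact solution

$$
w=r(\cos t,\sin t),\qquad x_j=r^{2m^{j-1}},\qquad y=0,\qquad E=r^2+\tfrac14 .
$$

The $y$ equation decouples with the constant coefficient $b=x_n^{m-2}-1$. Thus $\Lambda=\sqrt b\sim E^{(m-2)m^{n-1}/2}$.

It remains to check the other multipliers. Let $H_0$ be the restriction of $H$ to $y=p_y=0$, and let $j_w=w_1p_{w_2}-w_2p_{w_1}$. The flow of $j_w$ is $2\pi$-periodic and commutes with that of $H_0$. So $H_0$ and $H_0-j_w$ have the same time-$2\pi$ map. The function $H_0-j_w-\frac14$ is a sum of squares that vanishes on the orbit. The monodromy is therefore $e^{2\pi\Omega S}$, where $\Omega$ is the symplectic matrix and $S\ge0$ is a Hessian. The nonzero eigenvalues of $\Omega S$ are those of the antisymmetric matrix $S^{1/2}\Omega S^{1/2}$, so they are imaginary. Lemma 3 now gives the lower bound in (6).

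For the upper bound we use the following estimate. Its proof follows the polar-curve idea of Gwoździewicz [20].

**Lemma 4.** *A confining polynomial $V$ of degree at most $d$ on $\mathbb R^N$ satisfies $V(x)\ge c_0|x|^{1/\nu}$ for large $|x|$, where $\nu=(d-1)^{N-1}$.*

*Proof.* Let $v(s)=\min_{x'}V(s,x')$, and choose a semialgebraic minimizer $x'(s)$. For large $s$ these functions are algebraic. Thus $v$ is a critical value of $V(s,\cdot)$, regarded as a polynomial over the algebraic closure of $\mathbb C(s)$.

By the Bézout inequality the critical set has at most $\nu$ irreducible components, and $V(s,\cdot)$ is constant on each. The Galois group permutes the critical values, so $v$ has degree at most $\nu$ over $\mathbb C(s)$. The leading exponent of its Puiseux expansion at infinity therefore has denominator at most $\nu$. This exponent is positive because $v\to\infty$, so it is at least $1/\nu$. Apply this to each coordinate and each sign. ∎

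On the energy surface we thus have $|x|\le CE^\nu$, and $\omega^2:=\max\|\nabla^2V\|\le CE^{(d-2)\nu}$. The variational equation gives

$$
\frac d{dt}\big(|\dot\xi|^2+\omega^2|\xi|^2\big)\le2\omega\big(|\dot\xi|^2+\omega^2|\xi|^2\big).
$$

Hence $\lambda(E)\le\omega$, which is the upper bound in (6). This completes Theorem 2. ∎

## V. Typical orbits without walls

We first replace the stadium by a polynomial system. The construction only combines standard results.

**Lemma 5.** *There are a confining polynomial $h$ on $\mathbb R^4$ and constants $\eta_0,\Lambda_\pm>0$ with the following properties.*

1. *For $|\eta|\le\eta_0$ the flow of $h$ on $\{h=\eta\}$ is Anosov with uniform constants. Its largest expansion rate, in either time direction, lies in $[\Lambda_-,\Lambda_+]$.*
2. *The density of states $\rho(\eta)=\int\delta(\eta-h)\,d^4\zeta$ is bounded. It is continuous and positive near $\eta=0$.*

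*Proof.* Givental [21] showed that the closed nonorientable surface $\Sigma$ of Euler characteristic $-4$ has a Lagrangian embedding in $\mathbb R^4$. Give $\Sigma$ a hyperbolic metric. By Weinstein's theorem [22], a neighborhood of $\Sigma$ is symplectomorphic to $\{|\pi|<3\epsilon\}\subset T^*\Sigma$ for some $\epsilon>0$, where $\pi$ is the momentum.

Choose a smooth function $h_0$ on $\mathbb R^4$ that equals $|\pi|^2-\epsilon^2$ for $|\pi|\le2\epsilon$, is positive elsewhere, and is constant outside this neighborhood. On $\{h_0=0\}$ it generates the geodesic flow, which is Anosov. The Anosov property persists, with uniform constants, under $C^1$-small changes of the vector field [23].

Let the neighborhood lie in $|\zeta|<R$. Approximate $h_0$ in $C^3$ on $|\zeta|\le3R$ by a polynomial $P$, and put

$$
h=P+(|\zeta|/2R)^{2M}+(\text{a small generic linear function}).
$$

For large $M$, the polynomial $h$ is $C^3$-close to $h_0$ on $|\zeta|\le R$ and is bounded below by a positive constant elsewhere. Its levels near zero are thus small perturbations of $\{h_0=0\}$. This proves property 1, and shows that $\rho$ is continuous and positive near $0$.

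The linear term makes $h$ a Morse function. In four dimensions a nondegenerate critical point contributes a bounded amount to $\rho$. At large $\eta$ the leading term of $h$ gives $\rho=O(\eta^{2/M-1})$. So $\rho$ is bounded. ∎

*Proof of Theorem 3.* Let $I$ and $J$ be the energies of unit-frequency harmonic oscillators with one and two components. Define

$$
H=I+(J-a)^2+a^2h(\zeta)^2,\qquad a=(1+I)^k . \tag{19}
$$

This is a nonnegative polynomial on $\mathbb R^{10}$. It is confining, because $H\le E$ bounds $I$, $J$ and $|h|$.

The functions $I$, $J$ and $h$ are conserved. The flow of $H$ is the product of their flows, run at the conserved speeds $\partial H/\partial I$, $\partial H/\partial J$ and $\partial H/\partial h$. Varying these speeds adds to $D\phi_t$ only terms that grow linearly in $t$. Put $u=J-a$ and $w=ah$, so that $H=I+u^2+w^2$ and $\partial H/\partial h=2aw$. Lemma 5 gives

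$$
2\Lambda_-\,a|w|\le\lambda(z)\le2\Lambda_+\,a|w|\qquad\text{whenever }|w|\le\eta_0a. \tag{20}
$$

Up to a constant factor, the Liouville measure projects to

$$
dI\cdot J\,dJ\cdot\rho(h)\,dh=(1+u/a)_+\,\rho(w/a)\,dI\,du\,dw . \tag{21}
$$

The factor $J\simeq a$ cancels the thinness $1/a$ of the allowed shell in $h$. This is the purpose of the second oscillator.

On the energy surface write $(u,w)=\sqrt E\,(U,W)$, so that $I=E(1-U^2-W^2)$. By (21), the microcanonical density on the unit disk is proportional to $(1+u/a)_+\,\rho(w/a)$. Since $k\ge1$, it tends to $\rho(0)$ at every interior point. Moreover $\rho$ is bounded, and

$$
\int\frac{|u|}{a}\,dU\,dW\le\frac{\pi}{\sqrt E}\int_0^E\frac{dI}{(1+I)^k}\longrightarrow0 .
$$

The density therefore converges in $L^1$, and $(U,W)$ becomes uniformly distributed on the disk.

Given $\delta$, choose $\kappa>0$ so that the region $|W|\ge\kappa$, $1-U^2-W^2\ge\kappa$ has area fraction greater than $1-\delta$. In this region $w/a\to0$ uniformly, and $a|w|$ lies between two positive multiples of $E^{k+1/2}$. Then (20) proves (7).

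The density in (21) is at most $C(1+|u|)$, so the partition function is finite. Now consider the region with $I$ large, $|u|\le1$ and $\sqrt I\le w\le2\sqrt I$. There $H\le5I+1$, and the density in (21) is bounded below. An unstable vector of the flow of $h$ leaves $I$, $J$ and $h$ unchanged to first order, so $\|D\phi_t\|\ge c_0\exp(2\Lambda_-I^{k+1/2}t)$. Consequently

$$
\big\langle\|D\phi_t\|^2\big\rangle_T\ge c_0\int^\infty dI\,\exp\Big[4\Lambda_-I^{k+1/2}t-\frac{5I+1}{T}\Big]=\infty
$$

for all $t,T>0$. ∎

## References

[1] K. Hashimoto, K. Murata, N. Tanahashi and R. Watanabe, Phys. Rev. D **106**, 126010 (2022), arXiv:2112.11163.

[2] K. Hashimoto and K. Sugiura, arXiv:2205.13818.

[3] S. Das, arXiv:2602.21149.

[4] J. Maldacena, S. H. Shenker and D. Stanford, JHEP **08** (2016) 106.

[5] J. Kurchan, J. Stat. Phys. **171**, 965 (2018).

[6] K. Hashimoto, K.-B. Huh, K.-Y. Kim and R. Watanabe, arXiv:2007.04746; T. Morita, Eur. Phys. J. C **80**, 331 (2020).

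[7] Z. Nussinov and S. Chakrabarty, arXiv:2107.10222.

[8] B. Mohan and A. K. Pati, arXiv:2112.13789.

[9] B. V. Chirikov and D. L. Shepelyansky, JETP Lett. **34**, 163 (1981).

[10] L. A. Bunimovich, Commun. Math. Phys. **65**, 295 (1979); M. Wojtkowski, Commun. Math. Phys. **105**, 391 (1986).

[11] M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, Vols. I and II (Academic Press).

[12] Z. Shen, Ann. Inst. Fourier **45**, 513 (1995); P. Auscher and B. Ben Ali, Ann. Inst. Fourier **57**, 1975 (2007).

[13] R. Urban and J. Zienkiewicz, Israel J. Math. **173**, 157 (2009); M. Kucharski, arXiv:2405.01415.

[14] M. Kucharski and B. Wróbel, arXiv:2203.15530.

[15] A. Carbery and J. Wright, Math. Res. Lett. **8**, 233 (2001).

[16] E. Nelson, J. Funct. Anal. **12**, 211 (1973).

[17] F. Guerra, L. Rosen and B. Simon, Ann. Math. **101**, 111 (1975).

[18] T. Xu, T. Scaffidi and X. Cao, Phys. Rev. Lett. **124**, 140602 (2020).

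[19] J. Kollár, Period. Math. Hungar. **38**, 213 (1999).

[20] J. Gwoździewicz, Banach Center Publ. **44**, 123 (1998).

[21] A. B. Givental, Funct. Anal. Appl. **20**, 197 (1986).

[22] A. Weinstein, Adv. Math. **6**, 329 (1971).

[23] D. V. Anosov, Proc. Steklov Inst. Math. **90** (1967).
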